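\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QF}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tc}[2]{\theta\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\title{Theta constants as moduli of curves of large genus}
\author{Claude}
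\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve of genus $g$ depends on $3g-3$ moduli, while it has $2^{g-1}(2^g+1)$ even theta constants. We prove that when $g$ is sufficiently large, the ratios of \emph{any} $3g-2$ of these theta constants are algebraically independent, and so serve as local moduli at a general curve. It follows that the least number of theta constants occurring in a Schottky relation is exactly $3g-1$.
\end{abstract}

\section{Introduction}

This paper determines which systems of theta constants can be used as moduli for complex curves of large genus. A curve of genus $g$ with a symplectic homology basis has a period matrix $\tau$ in the Siegel space $\HH_g$, and hence a \emph{theta constant} $\theta[m]=\theta[m](0,\tau)$ for each even characteristic $m$. We regard the theta constants as holomorphic functions on Teichm\"uller space.

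Taken all together, the theta constants embed a finite cover of the moduli space of principally polarized abelian varieties in projective space \cite{igusa}. So one can find $3g-3$ quotients $\theta[m_i]/\theta[m_0]$ that are independent on Teichm\"uller space, and no more than that. Which ones? The functional independence of theta constants was taken up by Rauch in 1968 \cite{rauch68}; see \cite{rauch65} for the underlying problem of finding moduli among the periods. As far as we know, there has been no criterion that applies to arbitrary systems of characteristics in large genus. Symmetry does not supply one, since systems of this size fall into a great many orbits under the symplectic group. And special systems can be dependent: in genus 2 one has Riemann's relation
\begin{equation}\label{eq:genus2}
\tc{00}{00}^4-\tc{00}{01}^4=\tc{01}{00}^4+\tc{11}{11}^4
\end{equation}
among $4=3g-2$ theta constants. Our main theorem says that in large genus there are no special systems at all.

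\begin{theorem}\label{t:main}
There is an integer $g_0$ with the following property. Let $g\ge g_0$, and let $m_0,\ldots,m_{3g-3}$ be any distinct even characteristics of genus $g$. Then the functions
$$\theta[m_1]/\theta[m_0],\quad\ldots,\quad\theta[m_{3g-3}]/\theta[m_0]$$
on Teichm\"uller space are algebraically independent over $\CC$, and they are local coordinates at a general point.
\end{theorem}

\noindent By \eqref{eq:genus2}, some restriction on the genus is needed. Our proof requires $g_0$ to be very large, and we do not determine its least value.

The theorem can also be read as a statement about the Schottky problem. A \emph{Schottky relation} is a homogeneous polynomial in the even theta constants that vanishes on all period matrices of curves but not on all of $\HH_g$. The equations of Farkas, Grushevsky, and Salvati Manni \cite{fgs}, which cut out the Jacobian locus up to extra components, are each written in terms of $3\cdot 2^{g-1}$ theta constants. Theorem~\ref{t:main} implies that for $g\ge g_0$, the least possible number is exactly $3g-1$; see Corollary~\ref{c:schottky}.

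The proof is by specialization of theta characteristics. When a curve degenerates to a chain of nodal rational curves, the orders of vanishing of the given theta constants form a square matrix of zeros and ones, and it would suffice to find a homology basis that makes this matrix invertible. A greedy choice, one handle at a time, comes close, but it has too little freedom left for the last $O(\log g)$ handles. We therefore specialize in two stages. On a chain of about $g^{1/3}$ \emph{smooth} curves, the leading terms of the theta constants factor, so that they parametrize a product of subvarieties of a torus. An addition theorem (Lemma~\ref{l:addition}) reduces the dimension of this product to an inequality for each quotient torus. The quotient is now fixed first, and each curve in the chain can be totally degenerated in a way that is adapted to it. The analytic input is the plumbing formulas of Fay \cite{fay} and Yamada \cite{yamada}. The addition theorem is a version for tori of a known argument on sums of subvarieties of abelian varieties \cite{debarre}; see also \cite{dm}.

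Section~\ref{s:chain} carries out this plan, apart from two combinatorial propositions that are proved in Section~\ref{s:bases}. In Section~\ref{s:consequences} we give consequences. There we also record the counterpart for odd characteristics, which is much easier and holds in every genus: any $g$ theta hyperplanes of a general canonical curve are linearly independent.

\section{Preliminaries}\label{s:prelim}

Here we collect what we need about quadratic forms, theta functions, and subvarieties of tori. General references are \cite{fay,igusa} for the first two topics and \cite{ms} for the third.

\subsection{Characteristics and quadratic forms}

Let $V$ be an $\FF_2$-vector space of dimension $2h$ with a symplectic form $\langle\,,\rangle$. We call $h$ the \emph{genus} of $V$. Write $\QF(V)$ for the set of \emph{forms} on $V$, i.e.\ functions $q\colon V\to\FF_2$ with $q(x+y)=q(x)+q(y)+\langle x,y\rangle$. Any two forms differ by $\langle v,\cdot\rangle$ for a unique $v\in V$, so $\QF(V)$ is an affine space.

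A symplectic basis $a_1,b_1,\ldots,a_h,b_h$ identifies $q\in\QF(V)$ with the \emph{characteristic}
$$m=(\alpha_1,\beta_1,\ldots,\alpha_h,\beta_h)\in\FF_2^{2h},\qquad \alpha_j=q(a_j),\quad\beta_j=q(b_j).$$
The \emph{parity} $e(q)=e(m)=\sum\alpha_j\beta_j\in\FF_2$ is the Arf invariant of $q$. It classifies forms up to isometry, and $e(q+\langle v,\cdot\rangle)=e(q)+q(v)$. There are $2^{2h-1}(1+2^{-h})$ even forms and $2^{2h-1}(1-2^{-h})$ odd ones. The following fact is classical.

\begin{lemma}\label{l:witt}
Let $A\subseteq\QF(V)$ be an affine subspace, and let $\phi\colon A\to\FF_2^{2h}$ be an injective affine map that preserves parity. Then there is a symplectic basis of $V$ in which each $q\in A$ has characteristic $\phi(q)$.
\end{lemma}

\begin{proof}
Pick $q_0\in A$ and a basis in which $q_0$ has characteristic $\phi(q_0)$, and use it to identify $\FF_2^{2h}$ with $\QF(V)$. Then $\phi(q_0+\langle v,\cdot\rangle)=q_0+\langle\sigma v,\cdot\rangle$ for an injective linear map $\sigma$ defined on a subspace of $V$. Since $\phi$ preserves parity, $\sigma$ preserves $q_0$. By Witt's theorem \cite[Chapter 7]{taylor}, it extends to an isometry of $(V,q_0)$. Apply the inverse of this isometry to the basis.
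\end{proof}

\subsection{Theta functions of marked curves}

We represent $\FF_2$ by $\{0,1\}$ whenever an integer is needed. For $m\in\FF_2^{2h}$, put
$$\theta[m](z,\tau)=\sum_{n\in\ZZ^h+\alpha/2}\exp\bigl(\pi i\,n^T\tau n+2\pi i\,n^T(z+\beta/2)\bigr),\qquad z\in\CC^h,\ \tau\in\HH_h.$$
This function of $z$ has parity $e(m)$.

A \emph{marked curve} is a compact Riemann surface $X$ of genus $h\ge1$ with a symplectic basis of $H_1(X,\ZZ)$. It has a column vector $\omega$ of normalized holomorphic differentials and a period matrix $\tau$. It also has a normalized bidifferential $B$, which is symmetric, has a double pole with leading coefficient 1 on the diagonal, and has zero $a$-periods. We evaluate $\omega$ and $B$ on tangent vectors to $X$, and for such a vector $v$ we write
$$\partial_v=\sum_j\omega_j(v)\,\partial/\partial z_j .$$

Suppose the marking is changed by a symplectic matrix with lower blocks $C,D$, and let $J=C\tau+D$. Let $m,\tilde m$ be the characteristics of one and the same form on $H_1(X,\FF_2)$ in the old and new bases. Then \cite{fay,igusa}
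\begin{equation}\label{eq:transform}
\begin{gathered}
\tilde\omega=J^{-T}\omega,\qquad \tilde B(v,v')=B(v,v')-2\pi i\,\omega(v)^TJ^{-1}C\,\omega(v'),\\
\theta[\tilde m](J^{-T}z,\tilde\tau)=\zeta\,(\det J)^{1/2}\exp(\pi i\,z^TJ^{-1}Cz)\,\theta[m](z,\tau).
\end{gathered}
\end{equation}
Here $J^{-1}C$ is symmetric, and $\zeta$ is a root of unity that depends only on $m$ and the change of marking.

\subsection{Plumbing}

Let $X_1,X_2$ be marked curves, each with a point and a local coordinate centered there, and let $u_1,u_2$ be the coordinate tangent vectors. For small $t\neq0$, let $X_t$ be the marked curve obtained by gluing so that the product of the two local coordinates is $t$. Let $v$ be tangent to $X_1$ and $v'$ to $X_2$, away from the gluing points. Put $B_1=B_{X_1}(v,u_1)$ and $B_2=B_{X_2}(u_2,v')$. By \cite{yamada} (compare \cite[Chapter III]{fay}), the following hold modulo $t^2$:
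\begin{equation}\label{eq:plumb}
\begin{gathered}
\tau_t=\begin{pmatrix}\tau_1&-2\pi i\,t\,\omega^{(1)}(u_1)\,\omega^{(2)}(u_2)^T\\ -2\pi i\,t\,\omega^{(2)}(u_2)\,\omega^{(1)}(u_1)^T&\tau_2\end{pmatrix},\\
\omega_t(v)=\begin{pmatrix}\omega^{(1)}(v)\\-tB_1\,\omega^{(2)}(u_2)\end{pmatrix},\quad
\omega_t(v')=\begin{pmatrix}-tB_2\,\omega^{(1)}(u_1)\\\omega^{(2)}(v')\end{pmatrix},\quad
B_t(v,v')=-tB_1B_2 .
\end{gathered}
\end{equation}

\subsection{Subvarieties of tori}

Let $S$ be a finite set and $T=(\CC^*)^S$. All subvarieties will be closed and irreducible, and we take Zariski closures of images without comment. In particular, $Y\cdot Y'$ is the closure of the set of coordinatewise products of points of $Y$ and $Y'$. This is known as the Hadamard product \cite{bck}. For $w_1,\ldots,w_r\in\ZZ^S$, let $G(w_1,\ldots,w_r)\subseteq T$ be the subtorus generated by the one-parameter subgroups $t\mapsto t^{w_i}$. We write $\one$ for the all-ones vector, and we multiply vectors coordinatewise.

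Give $\RR^S$ the standard inner product. A subspace $L\subseteq\RR^S$ defined over $\QQ$ determines a quotient $p_L\colon T\to T_L$, where $T_L$ is the torus with character lattice $L\cap\ZZ^S$. We have
$$\dim p_L(G(w_1,\ldots,w_r))=\dim L-\dim\bigl(L\cap\{w_1,\ldots,w_r\}^\perp\bigr),$$
and we call this number the \emph{rank of $w_1,\ldots,w_r$ on $L$}.

For subvarieties $Y,Y'\subseteq T$, write $Y\succeq Y'$ if
$$\dim p_L(W\cdot Y)\ge\dim p_L(W\cdot Y')$$
for all $L$ and all subvarieties $W$. This relation is transitive, compatible with products, and unaffected by translating $Y$ or $Y'$. The next lemma is the usual statement about initial degenerations.

\begin{lemma}\label{l:limit}
Let $w\in\ZZ^S$. Suppose that a Zariski dense set of points of $Y'$ are limits of sequences $t_j^{-w}y_j$, with $y_j\in Y$ and $t_j\to0$. Then $Y\succeq Y'\cdot G(w)$.
\end{lemma}

\begin{proof}
The hypothesis is preserved by multiplying by $W$ and applying $p_L$. So it is enough to show that $\dim Y\ge\dim (Y'\cdot G(w))$. The closure of $\{(t,t^{-w}y):t\ne0,\ y\in Y\}$ in $\CC\times T$ is irreducible of dimension $\dim Y+1$. Its fiber over $0$ therefore has dimension at most $\dim Y$. This fiber contains $Y'$ and is stable under $G(w)$.
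\end{proof}

The following addition theorem is in the spirit of Kneser's theorem on sumsets. For the corresponding results on abelian varieties, see \cite{debarre,dm}.

\begin{lemma}\label{l:addition}
Let $Y_1,\ldots,Y_n$ be subvarieties of a complex algebraic torus $T$. Suppose that
$$\sum_i\dim p(Y_i)\ge\dim T'$$
for every quotient $p\colon T\to T'$ by a subtorus, including $T'=T$. Then $Y_1\cdots Y_n=T$.
\end{lemma}

\begin{proof}
We use induction on $\dim T$. Let $W=Y_1\cdots Y_n$. If $W$ is stable under a nontrivial subtorus, then by induction it maps onto the quotient by that subtorus, so $W=T$. Thus it suffices to assume $W\ne T$ and to produce such a subtorus.

Identify all tangent spaces to $T$ with $\operatorname{Lie}T$. Since $\sum\dim Y_i>\dim W$, the fiber of $\prod Y_i^{\rm sm}\to W$ over a general smooth point $x\in W$ contains an irreducible curve $F$. Its image $F_i$ in some factor $Y_i$ is again a curve. For $(y_1,\ldots,y_n)\in F$, translation by $\prod_{j\ne i}y_j$ maps $Y_i$ into $W$ and $y_i$ to $x$. Hence $T_{y_i}Y_i\subseteq T_xW$. It follows that every invariant 1-form on $T$ that annihilates $T_xW$ restricts to zero on $F_i$. At some point of the smooth projective model of $F_i$, the orders of the coordinate functions of $T$ form a nonzero integer vector $w$. Taking residues there shows that $w\in T_xW$.

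For fixed $w$, the condition $w\in T_xW$ is closed on $W^{\rm sm}$. As there are only countably many $w$, a single $w\ne 0$ works for every $x$. The invariant vector field $w$ is then tangent to $W$, so $W$ is stable under $G(w)$.
\end{proof}

\section{Theta constants along a chain of curves}\label{s:chain}

Theta constants alone do not suffice to describe their own limits on a chain of curves, because an even characteristic may be odd on some components. So we begin by enlarging the class of functions.

\begin{definition}\label{d:Z}
Let $X$ be a marked curve of genus $h$, and let $v,v'$ be nonzero tangent vectors at two distinct points. For $m\in\FF_2^{2h}$ and $\ep\in\FF_2$, put $\ep'=\ep+e(m)\in\FF_2$ and
$$Z_{m,\ep}(X,v,v')=\bigl(\partial_v^{\,\ep}\,\partial_{v'}^{\,\ep'}+\ep\ep'B(v,v')\bigr)\,\theta[m](z,\tau)\big|_{z=0}.$$
\end{definition}

Thus $Z_{m,0}=\theta[m]$ for even $m$. In general, $Z_{m,\ep}$ is homogeneous of degree $\ep$ in $v$ and of degree $\ep'$ in $v'$. By \eqref{eq:transform}, a change of marking multiplies it by $\zeta(\det J)^{1/2}$. Indeed, when $\ep=\ep'=1$, the second derivative of the exponential factor cancels the change in $B$.

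\begin{lemma}\label{l:glue}
In the situation of \eqref{eq:plumb}, let $m=(m_1,m_2)$ and $\eta=\ep+e(m_1)\in\FF_2$. Then
$$Z_{m,\ep}(X_t,v,v')=(-t)^\eta\bigl(Z_{m_1,\ep}(X_1,v,u_1)\,Z_{m_2,\eta}(X_2,u_2,v')+O(t)\bigr).$$
\end{lemma}

\begin{proof}
Let $\Theta$ be the product of $\theta[m_1](\cdot,\tau_1)$ and $\theta[m_2](\cdot,\tau_2)$, in separate variables. We compute modulo $t^2$. By \eqref{eq:plumb} and the series for $\theta$,
$$\theta[m](\cdot,\tau_t)=(1-t\,\partial_{u_1}\partial_{u_2})\Theta .$$
The derivations attached to $v$ and $v'$ on $X_t$ are $\partial_v-tB_1\partial_{u_2}$ and $\partial_{v'}-tB_2\partial_{u_1}$. Therefore
$$Z_{m,\ep}(X_t,v,v')=\Bigl(\partial_v^{\,\ep}\partial_{v'}^{\,\ep'}-t\,\bigl(\partial_v^{\,\ep}\partial_{u_1}+\ep B_1\bigr)\bigl(\partial_{u_2}\partial_{v'}^{\,\ep'}+\ep'B_2\bigr)\Bigr)\Theta\,\Big|_{z=0}.$$
If $\eta=0$, the constant term is the required product. If $\eta=1$, the constant term vanishes by parity, and the coefficient of $-t$ is the required product.
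\end{proof}

Next consider $X=\CC/(\ZZ+\tau\ZZ)$, with the standard tangent vectors at $0$ and at $x\notin\ZZ$. Let $t=e^{\pi i\tau/4}$ tend to $0$. Then $B(v,v')\to\pi^2/\sin^2\pi x$. Moreover $t^{-\alpha}\theta[m](z,\tau)$ tends to $1$ if $\alpha=0$, to $2\cos\pi z$ if $m=(1,0)$, and to $-2\sin\pi z$ if $m=(1,1)$. So $t^{-\alpha}Z_{m,\ep}$ has the following limits:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & m=(0,\beta) & m=(1,0) & m=(1,1)\\ \hline
\ep=0 & 1 & 2 & -2\pi\\
\ep=1 & \pi^2/\sin^2\pi x & 2\pi^2\cot^2\pi x & -2\pi
\end{array}
\end{equation}
Together with Lemma~\ref{l:glue}, this shows that in every genus, no $Z_{m,\ep}$ vanishes identically.

Now fix a family $(q_s)_{s\in S}$ of forms on a symplectic space $V$ of genus $h$. We restrict it to symplectic subspaces of $V$ without change of notation.

\begin{definition}\label{d:Y}
Let $\ep\in\{0,1\}^S$. Choose a symplectic basis of $V$, and let $m_s$ be the characteristic of $q_s$. We define $Y(V,\ep)\subseteq T$ to be the Zariski closure of the set of points of $T$ of the form
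$$\lambda\cdot\bigl(Z_{m_s,\ep(s)}(X,v,v')\bigr)_{s\in S},\qquad\lambda\in\CC^*.$$
The \emph{terminal vector} $\ep'\in\{0,1\}^S$ is given by $\ep'(s)\equiv\ep(s)+e(q_s)\pmod 2$.
\end{definition}

The variety $Y(V,\ep)$ is irreducible, because the triples $(X,v,v')$ are parametrized by a $(\CC^*)^2$-bundle over a Teichm\"uller space. It is stable under $G(\one,\ep,\ep')$. Every change of symplectic basis modulo 2 lifts to $\ZZ$, so by the transformation rule, $Y(V,\ep)$ is independent of the basis up to translation. This last point allows us to degenerate one variety in many different ways.

A symplectic basis $a_1,b_1,\ldots,a_h,b_h$ and a vector $\ep$ give vectors in $\{0,1\}^S\subset\ZZ^S$ defined by
\begin{equation}\label{eq:vectors}
\alpha_j(s)=q_s(a_j),\qquad \beta_j(s)=q_s(b_j),\qquad \ep_0=\ep,\qquad \ep_j\equiv\ep_{j-1}+\alpha_j\beta_j\pmod2 .
\end{equation}
Note that $\ep_h=\ep'$.

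\begin{proposition}\label{p:degenerate}
With this notation, the following hold.
\begin{enumerate}
\item If $V=V_1\perp V_2$ and $\eta$ is the terminal vector of $(V_1,\ep)$, then
$$Y(V,\ep)\succeq Y(V_1,\ep)\cdot Y(V_2,\eta).$$
\item For every symplectic basis of $V$,
$$Y(V,\ep)\succeq G\bigl(\one,\ \ep_0,\ \alpha_j,\ \ep_{j-1}\alpha_j,\ \ep_j\ :\ 1\le j\le h\bigr).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemmas~\ref{l:glue} and \ref{l:limit}. It reduces part (2) to the case $h=1$. In that case, let $Y'$ be the subvariety parametrized by \eqref{eq:table} as $x$ varies. Lemma~\ref{l:limit} gives $Y(V,\ep)\succeq Y'\cdot G(\alpha_1)$. Now let $t=e^{2\pi ix}$ tend to $0$. Then $1/\sin^2\pi x\sim-4t$ and $\cot^2\pi x\to-1$, so the same lemma gives $Y'\succeq G(\ep-\ep\alpha_1)$. Finally, $Y(V,\ep)=Y(V,\ep)\cdot G(\one,\ep_0,\ep_1)$.
\end{proof}

For the rest of this section and in Section~\ref{s:bases}, we assume that $g$ is sufficiently large and that
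$$|S|=N=3g-2.$$
The \emph{bias} of $\ep\in\{0,1\}^S$ is
$$\bias(\ep)=\frac1N\Bigl|\sum_s(-1)^{\ep(s)}\Bigr|.$$
So the less frequent value of $\ep$ is taken $(1-\bias(\ep))N/2$ times.

We need two propositions, whose proofs are given in Section~\ref{s:bases}. The first chooses the chain of smooth curves.

\begin{proposition}\label{p:split}
Let $(q_s)$ be distinct even forms on a space $V$ of genus $g$, and let $n=\lfloor g^{1/3}\rfloor$. There are a symplectic basis of $V$ and a decomposition
$$V=E\perp V_1\perp\cdots\perp V_n\perp E',$$
where $E$ is spanned by $a_1,b_1$ and $E'$ by $a_g,b_g$, with the following properties. For $0\le i\le n$, let $\eta_i(s)$ be the parity of $q_s$ on $E\perp V_1\perp\cdots\perp V_i$.
\begin{enumerate}
\item The genus $h_i$ of $V_i$ lies between $g^{2/3}/2$ and $2g^{2/3}$, and the $q_s$ remain distinct on each $V_i$.
\item Each $\eta_i$ has bias at most $3/5$.
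\item The vectors $\one,\alpha_1,\alpha_g,\eta_0,\ldots,\eta_n\in\RR^S$ are linearly independent.
\end{enumerate}
\end{proposition}

The second estimates the contribution of one curve of the chain to a given quotient torus. Put
$$k=\lceil2\log_2N\rceil,\qquad\text{so that } 2^{2k}\ge N^4.$$

\begin{proposition}\label{p:block}
Let $(q_s)$ be distinct forms on a space $V$ of genus $h$, where $g^{2/3}/2\le h\le2g^{2/3}$. Suppose that $\ep$ and its terminal vector $\ep'$ have bias at most $3/5$. Let $L\subseteq\{\one,\ep\}^\perp$ be a rational subspace of dimension $d$, and let $r=\dim p_L(Y(V,\ep))$. Then:
\begin{enumerate}
\item $r\ge\min(d,h-k)$.
\item If $d\ge N/4$, then $r\ge2(h-k)$.
\item If $d\ge3N/5$, then $r\ge3(h-k-10)$.
\item If $d\ge N-N^{3/4}$, then $r\ge3h-1$.
\end{enumerate}
\end{proposition}

With these in hand we can prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
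Let $(q_s)$ be the even forms on $V=\FF_2^{2g}$ with the given characteristics. Then $Y(V,0)$ is the closure of the cone over the points $(\theta[m_s])_s$. The algebraic independence of the quotients is thus the assertion that $Y(V,0)=T$.

Take the decomposition of Proposition~\ref{p:split}. Put $Y_i=Y(V_i,\eta_{i-1})$; the corresponding terminal vector is $\eta_i$. By Proposition~\ref{p:degenerate},
$$Y(V,0)\succeq H\cdot Y_1\cdots Y_n,\qquad H=G(\one,\alpha_1,\alpha_g,\eta_0,\ldots,\eta_n).$$
We have $T/H=T_{L_0}$, where $L_0$ is the orthogonal complement of the $n+4$ vectors defining $H$. Since $\sum h_i=g-2$, its dimension is
$$d_0=N-n-4=\sum_{i=1}^n(3h_i-1).$$

We claim that for every rational subspace $L\subseteq L_0$, of dimension $d$, and for every $i$,
\begin{equation}\label{eq:share}
\dim p_L(Y_i)\ge(3h_i-1)\,\frac d{d_0}.
\end{equation}
Write $h=h_i$, and let $\rho$ be the right side. Note that $d_0=(1-o(1))N$ and $k=o(h)$. There are four cases, matching the four parts of Proposition~\ref{p:block}.
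\begin{enumerate}
\item If $d\le N/4$, then $\rho\le d$, and also $\rho\le(3/4+o(1))h\le h-k$.
\item If $N/4<d\le3N/5$, then $\rho\le(9/5+o(1))h\le2(h-k)$.
\item If $3N/5<d<N-N^{3/4}$, then $d_0-d\ge N^{3/4}/2$. Hence $\rho\le3h-hN^{-1/4}$. This is at most $3(h-k-10)$, because $hN^{-1/4}$ has order $g^{5/12}$.
\item If $d\ge N-N^{3/4}$, we simply use $\rho\le3h-1$.
\end{enumerate}
This proves \eqref{eq:share}.

Summing over $i$ gives $\sum_i\dim p_L(Y_i)\ge\dim L$. By Lemma~\ref{l:addition}, the product of the images of the $Y_i$ is all of $T/H$. Hence $H\cdot Y_1\cdots Y_n=T$, and so $Y(V,0)=T$.

Finally, the quotients $\theta[m_i]/\theta[m_0]$ are rational functions on the moduli space of curves with level $(4,8)$ structure, which is irreducible of dimension $3g-3$. Being algebraically independent, they have independent differentials at a general point.
\end{proof}

\section{Choosing the symplectic bases}\label{s:bases}

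It remains to prove Propositions~\ref{p:split} and \ref{p:block}. In view of Proposition~\ref{p:degenerate}(2), both are a matter of choosing a symplectic basis well, and we will use only first and second moments of random choices. All implied constants are absolute.

\subsection{Random bases}

Let $(q_s)$ be distinct forms on a space $V$ of genus $h\ge k$. Choose a symplectic basis of $V$ uniformly at random, and let $m_s$ be the characteristic of $q_s$. It lies in the set $\Omega_s\subset\FF_2^{2h}$ of characteristics of parity $e(q_s)$. We give $\Omega_s$ the uniform probability measure.

\begin{lemma}\label{l:sample}
For each $s$, let $f_s\colon\Omega_s\to[-1,1]$ be a function with mean $\bar f_s$. Let $F=(f_s(m_s)-\bar f_s)_{s\in S}$. Then $\EE F=0$, and every orthogonal projection $R$ of $\RR^S$ satisfies
$$\EE\|RF\|^2\le2\operatorname{rank}R.$$
In particular, $\sum_sf_s(m_s)$ has variance at most $2N$.
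\end{lemma}

\begin{proof}
Two distinct forms make up an affine line over $\FF_2$. So by Lemma~\ref{l:witt}, for $s\ne t$ the pair $(m_s,m_t)$ is uniformly distributed on the pairs of distinct elements in $\Omega_s\times\Omega_t$. Hence $F_s$ and $F_t$ have mean zero, and they are independent if the parities differ. If the parities agree, their covariance has absolute value at most $1/(|\Omega_s|-1)\le1/N$. The covariance matrix of $F$ has diagonal entries at most 1, and therefore has operator norm at most 2. This gives the inequality. For the last statement, project onto $\RR\one$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:split}]
Choose $h_1,\ldots,h_n$ as equal as possible with sum $g-2$. Take a random symplectic basis of $V$, and divide its pairs consecutively among $E,V_1,\ldots,V_n,E'$. We show that (1)--(3) hold with probability tending to 1.

For $s\ne t$, the law of $(m_s,m_t)$ is at most 4 times the uniform measure on $\FF_2^{2g}\times\FF_2^{2g}$. So $q_s$ and $q_t$ agree on $V_i$ with probability at most $4^{1-h_i}$. Summing over $s,t,i$ gives (1).

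Now fix $s$. Since $q_s$ is even, we have $\eta_0=\alpha_1\beta_1$ and $\eta_n=\alpha_g\beta_g$. Thus the values at $s$ of
$$\alpha_1,\ \beta_1,\ \alpha_g,\ \beta_g,\ \eta_1,\ldots,\eta_{n-1}$$
prescribe the parity of $q_s$ on each $V_i$. Each system of values is attained by $\prod_i2^{2h_i-1}(1\pm2^{-h_i})$ even characteristics. So the joint law of these bits is uniform up to a factor $1+o(1)$.

Let $M$ be the Gram matrix of the $n+4$ vectors
$$\one,\ (-1)^{\alpha_1},\ (-1)^{\alpha_g},\ (-1)^{\eta_0},\ (-1)^{\eta_n},\ (-1)^{\eta_1},\ldots,(-1)^{\eta_{n-1}}.$$
If the joint law were exactly uniform, then $\EE M/N$ would be the direct sum of a fixed positive definite $5\times5$ matrix and an identity matrix. Hence the least eigenvalue of the actual $\EE M/N$ is bounded below by a positive constant. Likewise, the mean of $(-1)^{\eta_i(s)}$ is $1/2+o(1)$ for $i=0,n$, and is $o(1)$ otherwise.

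By Lemma~\ref{l:sample}, the sum of the squares of the entries of $M-\EE M$ has expectation at most $2N(n+4)^2=o(N^2)$. So $\|M-\EE M\|=o(N)$ with probability tending to 1. In that event $M$ is invertible, which gives (3), and the first row of $M$ gives (2).
\end{proof}

The next lemma will take care of the last $k$ handles in Proposition~\ref{p:block}(4).

\begin{lemma}\label{l:last}
Let $(q_s)$ be distinct forms on a space $V$ of genus $k$. Suppose that $\ep$ and its terminal vector $\ep'$ have bias at most $3/5$. Let $L\subseteq\RR^S$ have codimension at most $2N^{3/4}$. Then for some symplectic basis of $V$, the $3k-1$ vectors
$$\alpha_j,\quad\ep_{j-1}(\one-\alpha_j)\quad(1\le j\le k),\qquad\qquad\ep_j\quad(1\le j<k)$$
have rank $3k-1$ on $L$.
\end{lemma}

\begin{proof}
Take a random basis. The $s$-th coordinate of the $l$-th vector in the list is $f_{l,s}(m_s)$, for a function $f_{l,s}\colon\Omega_s\to\{0,1\}$ that depends on $s$ only through the pair $(\ep(s),\ep'(s))$. Let $F_l=(f_{l,s}(m_s)-\bar f_{l,s})_s$, and let $M$ be the Gram matrix of the $F_l$.

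We first show that
\begin{equation}\label{eq:eigen}
c^T(\EE M)\,c\ \ge\ \kappa\,\frac Nk\,\|c\|^2\qquad\text{for all } c\in\RR^{3k-1},
\end{equation}
with $\kappa>0$ absolute. The left side is $\sum_s\Var(f_{c,s})$, where $f_{c,s}=\sum_lc_lf_{l,s}$. Naming the entries of $c$, and reading \eqref{eq:vectors} as a definition of functions on $\Omega_s$, we have
$$f_{c,s}=\sum_{j=1}^k\bigl(u_j\alpha_j+v_j\,\ep_{j-1}(1-\alpha_j)\bigr)+\sum_{j=1}^{k-1}w_j\ep_j .$$
Suppose that $U\subseteq\Omega_s$ has measure at least $1/64$, and that an injection $\iota\colon U\to\Omega_s$ changes $f_{c,s}$ by $\pm\delta$ at every point. Averaging the inequality $\delta^2\le2(f\circ\iota-\bar f)^2+2(f-\bar f)^2$ for $f=f_{c,s}$ gives $\Var(f_{c,s})\ge\delta^2/256$. We use two kinds of injections. To bound their measures, note that a sum of one or more products $\alpha_i\beta_i$ of independent uniform bits takes each value in $\FF_2$ with probability at least $1/4$.

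First, fix $j$ and $\sigma\in\{0,1\}$. Let $U$ be the set where $(\alpha_j,\beta_j)=(0,0)$ and $\ep_{j-1}=\sigma$, and let $\iota$ replace $(0,0)$ by $(1,0)$. This changes $f_{c,s}$ by $u_j-\sigma v_j$. If $1<j<k$, then $U$ has measure at least $1/64$ for every $s$. If $j=1$, this holds whenever $\ep(s)=\sigma$, and if $j=k$, it holds whenever $\ep'(s)=\sigma$. In all cases it holds for at least $N/5$ values of $s$.

Second, for $j<k$ let $U$ be the set where $(\alpha_j,\beta_j,\alpha_{j+1},\beta_{j+1})=(1,0,1,0)$, and let $\iota$ replace this by $(1,1,1,1)$. This changes $f_{c,s}$ by $\pm w_j$, and $U$ has measure at least $1/64$ for every $s$.

One of the numbers $|u_j|,|u_j-v_j|,|w_j|$ is at least $\frac12\max_l|c_l|$. So \eqref{eq:eigen} follows.

Now let $K\subseteq\RR^S$ be the space of functions of $(\ep,\ep')$. It has dimension at most 4 and contains each vector $(\bar f_{l,s})_s$. Let $R$ be the orthogonal projection onto $L^\perp+K$. Apply Lemma~\ref{l:sample} to the $F_l$ and to the entries of $M$. By Markov's inequality, there is a basis for which
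$$\sum_l\|RF_l\|^2=O(kN^{3/4})\qquad\text{and}\qquad\|M-\EE M\|=O(kN^{1/2}).$$
Suppose that for this basis, the combination of our vectors with coefficients $c$ lies in $L^\perp$. Then $\sum c_lF_l\in L^\perp+K$, so
$$\Bigl(\kappa\frac Nk-O(kN^{1/2})\Bigr)\|c\|^2\le c^TMc=\Bigl\|\sum c_lRF_l\Bigr\|^2\le O(kN^{3/4})\,\|c\|^2 .$$
Since $k=O(\log N)$, this forces $c=0$.
\end{proof}

\subsection{One handle at a time}

The remaining handles are chosen greedily, by means of the following lemma.

\begin{lemma}\label{l:step}
Let $(q_s)$ be distinct forms on a space $V$ of genus greater than $k$. Let $\ep\in\{0,1\}^S$, and let $L\subseteq\{\one,\ep\}^\perp$ have dimension $d\ge1$. There are $a,b\in V$ with $\langle a,b\rangle=1$ such that the $q_s$ remain distinct on $\{a,b\}^\perp$ and the following hold. Put $\alpha=(q_s(a))_s$, $\beta=(q_s(b))_s$, and $\ep^+\equiv\ep+\alpha\beta\pmod 2$, and let $\nu$ be the rank of $\alpha,\ep\alpha,\ep^+$ on $L$.
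\begin{enumerate}
\item $\nu\ge1$.
\item If $d\ge N/5$, then $\nu\ge2$ and $\bias(\ep^+)\le\frac12\bias(\ep)+\frac1{200}$.
\item If $N-d\le\frac12(1-\bias(\ep))N-\frac1{100}N$, then $\nu=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of $v\in V$ such that $\langle v,\cdot\rangle=q_s-q_t$ for some $s,t$. It contains $0$, and $|\Delta|/|V|\le N^{-2}$. The forms remain distinct on $\{a,b\}^\perp$ as long as $a,b,a+b\notin\Delta$.

For $v\in V$ let $\chi(v)=((-1)^{q_s(v)})_s$. Since the forms are distinct, a uniformly random $a\in V$ satisfies
\begin{equation}\label{eq:orth}
\EE\,\chi(a)\chi(a)^T=I .
\end{equation}
For $\sigma=0,1$, let $S_\sigma=\ep^{-1}(\sigma)$, and let $x_\sigma$ agree with $\chi(a)$ on $S_\sigma$ and vanish elsewhere. Modulo $\one$ and $\ep$, the vectors $x_0,x_1$ have the same span as $\alpha,\ep\alpha$. Let $P$ be the orthogonal projection onto $L$.

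\medskip\noindent\emph{The choice of $a$.}
By \eqref{eq:orth} we have $\EE\|P\chi(a)\|^2=d$, while always $\|P\chi(a)\|^2\le N$. So with probability at least $d/N$ we have $P\chi(a)\ne0$, and then $\alpha,\ep\alpha$ have rank at least 1 on $L$. As $d/N>N^{-2}$, this happens for some $a\notin\Delta$. If $d<N/5$, we finish by taking any $b$ with $\langle a,b\rangle=1$ and $b,a+b\notin\Delta$. From now on assume $d\ge N/5$; the hypothesis of (3) implies this.

Under the hypothesis of (3), we claim that $\alpha,\ep\alpha$ have rank 2 on $L$ with probability at least $1/50$. If the rank is smaller, then $R=I-P$ fixes a unit vector in the span of the orthogonal vectors $x_0,x_1$. This implies
$$\frac{\|Rx_0\|^2}{|S_0|}+\frac{\|Rx_1\|^2}{|S_1|}\ge1 .$$
By \eqref{eq:orth}, $\EE\|Rx_\sigma\|^2=\sum_{s\in S_\sigma}R_{ss}$. So the left side has expectation at most
$$\frac{N-d}{\min(|S_0|,|S_1|)}\le\frac{49}{50},$$
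and the claim follows from Markov's inequality.

Next, \eqref{eq:orth} shows that $\sum_s(-1)^{\ep(s)}\chi_s(a)$ and $\sum_sP_{ss}\chi_s(a)$ both have mean square at most $N$. So with probability $1-O(1/N)$,
\begin{equation}\label{eq:gooda}
a\notin\Delta,\qquad\Bigl|\sum_s(-1)^{\ep(s)}\chi_s(a)\Bigr|\le\frac N{200},\qquad\sum_{s:\,\alpha(s)=1}P_{ss}\ge\frac d4 .
\end{equation}
We may therefore fix $a$ satisfying \eqref{eq:gooda} such that $\alpha,\ep\alpha$ have rank at least 1 on $L$, and rank 2 in case (3).

\medskip\noindent\emph{The choice of $b$.}
Let $L'=L\cap\{\alpha,\ep\alpha\}^\perp$, with orthogonal projection $P'$. Since $P-P'$ is a projection of rank at most 2,
$$\sum_{s:\,\alpha(s)=1}P'_{ss}\ge\frac d4-2\ge\frac N{21}.$$
Choose $b$ uniformly subject to $\langle a,b\rangle=1$. Every linear form other than $0$ and $\langle a,\cdot\rangle$ is equidistributed on this hyperplane. As $a\notin\Delta$, we again have $\EE\,\chi(b)\chi(b)^T=I$. Write
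$$(-1)^{\ep^+}=y_0+y_1,\qquad y_0=(-1)^\ep(\one-\alpha),\qquad y_1=(-1)^\ep\alpha\,\chi(b).$$
The vector $y_0$ lies in the span of $\one,\ep,\alpha,\ep\alpha$, so $P'y_0=0$. On the other hand, $\EE\|P'y_1\|^2\ge N/21$ and $\|y_1\|^2\le N$. Hence $P'\ep^+\ne0$ with probability at least $1/21$. In that event, $\ep^+$ raises the rank on $L$ by one.

The coordinate sum of $y_1$ has mean square at most $N$. So with probability $1-O(1/N)$ it has absolute value at most $N/400$, and also $b,a+b\notin\Delta$. By \eqref{eq:gooda}, the coordinate sum of $y_0$ has absolute value at most $\frac12\bias(\ep)N+N/400$. Any $b$ for which all these events occur has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:block}]
Put $L^{0}=L$. For $j=1,\ldots,h-k$, apply Lemma~\ref{l:step} to $\ep_{j-1}$, to $L^{j-1}$, and to the orthogonal complement in $V$ of the pairs already chosen. This gives a pair $a_j,b_j$, and we set
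$$L^{j}=L^{j-1}\cap\{\alpha_j,\ \ep_{j-1}\alpha_j,\ \ep_j\}^\perp .$$
We stop early if $L^j=0$. However the basis is completed, Proposition~\ref{p:degenerate}(2) gives $r\ge d-\dim L^j$. Part (1) now follows from Lemma~\ref{l:step}(1).

Suppose $d\ge N/4$. Then $\dim L^j\ge d-3h\ge N/5$ throughout, so Lemma~\ref{l:step}(2) applies at every step. This proves (2). It also shows that $\bias(\ep_j)\le3/5$ for all $j$, and that $\bias(\ep_j)\le1/50$ for $j\ge10$.

If $d\ge3N/5$, then each $L^j$ has codimension at most $0.4N+3h\le0.48N$. So Lemma~\ref{l:step}(3) applies at every step after the tenth, which proves (3).

Finally, if $d\ge N-N^{3/4}$, then each $L^j$ has codimension at most $N^{3/4}+3h\le2N^{3/4}\le0.19N$. So Lemma~\ref{l:step}(3) applies at every step, and $\dim L^{h-k}=d-3(h-k)$. What remains of $V$ has genus $k$, and the forms are distinct on it. Its initial vector is $\ep_{h-k}$ and its terminal vector is $\ep'$. Lemma~\ref{l:last}, applied to $L^{h-k}$, completes the basis in such a way that the rank increases by a further $3k-1$. Thus $r\ge3h-1$.
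\end{proof}

\section{Schottky relations and theta hyperplanes}\label{s:consequences}

We close with two consequences of Theorem~\ref{t:main} and with its counterpart for odd characteristics.

\begin{corollary}\label{c:schottky}
For all sufficiently large $g$, the following hold.
\begin{enumerate}
\item Any $3g-1$ distinct even theta constants satisfy an irreducible homogeneous relation on the period matrices of curves. It is unique up to a scalar, and it involves all of them.
\item The least number of theta constants occurring in a Schottky relation is $3g-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, any $3g-1$ theta constants map Teichm\"uller space to a Zariski dense subset of a hypersurface in $\mathbb{P}^{3g-2}$, and no nonzero homogeneous polynomial in fewer of them vanishes on the image. This gives (1) and the lower bound in (2). On $\HH_g$, the quotients of theta constants generate a field of transcendence degree $g(g+1)/2\ge3g-2$ \cite{igusa}. So some $3g-1$ theta constants satisfy no homogeneous relation on $\HH_g$. For these, the relation in (1) is a Schottky relation.
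\end{proof}

On a marked curve with $\theta[m]\ne0$, consider the quadratic differential
$$\psi_m=\sum_{j,l}\frac{\partial^2\log\theta[m]}{\partial z_j\,\partial z_l}(0,\tau)\ \omega_j\omega_l .$$

\begin{corollary}\label{c:quadratic}
Let $X$ be a general curve of genus $g\ge g_0$. For any distinct even characteristics $m_0,\ldots,m_{3g-3}$, the differences $\psi_{m_i}-\psi_{m_0}$ with $1\le i\le 3g-3$ form a basis of $H^0(X,K_X^{2})$.
\end{corollary}

\begin{proof}
The cotangent space to Teichm\"uller space at $X$ is $H^0(X,K_X^2)$. By Rauch's variational formula \cite{rauch65}, $d\tau_{jl}$ is a fixed nonzero multiple of $\omega_j\omega_l$. By the heat equation, $d\log\theta[m]$ is then a fixed nonzero multiple of $\psi_m$. Now apply Theorem~\ref{t:main} to each of the finitely many systems of characteristics.
\end{proof}

Corollary~\ref{c:quadratic} says that the even characteristics give a configuration of points in general position. For odd $m$, the corresponding object is the differential $\sum_j\frac{\partial\theta[m]}{\partial z_j}(0,\tau)\,\omega_j$, which defines a \emph{theta hyperplane} of the canonical curve. The independence of $g$ such differentials is the nonvanishing of the Jacobian determinant
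$$D(m_1,\ldots,m_g)=\det\Bigl(\frac{\partial\theta[m_i]}{\partial z_j}(0,\tau)\Bigr).$$
The nonvanishing of these determinants on $\HH_g$ was studied by Salvati Manni \cite{sm}. For period matrices of curves, a single degeneration and an induction are enough.

\begin{proposition}\label{p:odd}
Let $g\ge1$, and let $m_1,\ldots,m_g$ be distinct odd characteristics of genus $g$. Then $D(m_1,\ldots,m_g)$ does not vanish identically on the period matrices of curves.
\end{proposition}

\begin{proof}
The case $g=1$ is clear, so let $g\ge2$. By \eqref{eq:transform} we are free to change the symplectic basis. Let $\Sigma$ be the set of the $g$ given forms, and let $A$ be its affine span, of dimension $r\ge1$. Choose a hyperplane of $A$ spanned by elements of $\Sigma$, and let $f\colon A\to\FF_2$ be the affine function that vanishes exactly on it. Let $\Sigma_1$ and $\Sigma_2$ be the subsets of $\Sigma$ where $f=1$ and $f=0$. Their sizes satisfy $g_1\ge1$ and $g_2\ge r$.

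Choose $g_1-1$ affine functions $x_2,\ldots,x_{g_1}$ on $A$ that separate the points of $\Sigma_1$. Choose affine coordinates $y_1,\ldots,y_r$ on $A$ with origin in $\Sigma_1$. The function $e+f$ has degree at most 2 and vanishes at the origin. Since $y_j^2=y_j$, we may write $e+f=\sum y_jy_j'$ with each $y_j'$ linear. Define
\begin{align*}
\phi_1&=(f,f,\ x_2,0,\ \ldots,\ x_{g_1},0)\colon A\to\FF_2^{2g_1},\\
\phi_2&=(y_1,y_1',\ \ldots,\ y_r,y_r',\ 0,\ldots,0)\colon A\to\FF_2^{2g_2}.
\end{align*}
Then $(\phi_1,\phi_2)$ is injective, affine, and parity preserving. By Lemma~\ref{l:witt}, it gives the characteristics in some symplectic basis. On $\Sigma_1$, the values of $\phi_1$ are odd and distinct, and those of $\phi_2$ are even. On $\Sigma_2$ the roles are reversed. So at a block diagonal matrix $\operatorname{diag}(\tau_1,\tau_2)$, our determinant equals
$$\pm\,D(\phi_1(\Sigma_1))(\tau_1)\cdot D(\phi_2(\Sigma_2))(\tau_2)\cdot\prod_{q\in\Sigma_1}\theta[\phi_2(q)](0,\tau_2)\cdot\prod_{q\in\Sigma_2}\theta[\phi_1(q)](0,\tau_1).$$
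By induction, this is nonzero when $\tau_1,\tau_2$ are period matrices of general curves. By \eqref{eq:plumb}, $\operatorname{diag}(\tau_1,\tau_2)$ is a limit of period matrices of curves of genus $g$.
\end{proof}

\begin{remark}
Two questions remain. The first is to find the least possible $g_0$ in Theorem~\ref{t:main}; the estimates of Section~\ref{s:bases} are effective, but they say nothing in small genus. The second is the analogue for abelian varieties: for large $g$, are the ratios of any $g(g+1)/2+1$ even theta constants algebraically independent on $\HH_g$? A chain of curves has only $3g-3$ parameters, so a different degeneration would be needed.
\end{remark}

\end{document}
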